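\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\QQQ}{\mathcal{Q}}
\newcommand{\UUU}{\mathcal{U}}
\newcommand{\WWW}{\mathcal{W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Scattering below the standing waves]{Scattering below the standing waves for double-power nonlinear Schr\"odinger equations}
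\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Schr\"odinger equation with a defocusing power and a smaller focusing power, both $L^2$-supercritical. When the focusing power is close to the $L^2$-critical one, we prove, in every dimension and without symmetry, that a solution scatters unless some standing wave has no more mass and no more energy than it. In particular, every solution lighter than the lightest standing wave scatters, as had been conjectured. The virial functional changes sign below this threshold. We replace it by a corrected functional built from the branch of standing waves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{General setting}
We are concerned with the long-time behaviour of the solutions of
\begin{equation}\label{NLS}
i\partial_tu+\Delta u=g(u),\qquad g(u)=|u|^{p_0}u-|u|^{p_1}u,\qquad (t,x)\in\R\times\R^d,
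\end{equation}
where $d\geq1$ and
$$\frac4d<p_1<p_0,\qquad (d-2)p_0<4.$$
Solutions with data in $H^1$ are global and bounded in $H^1$. They conserve the mass, the energy and the momentum:
\begin{gather*}
M(u)=\int|u|^2,\qquad P(u)=\im\int\overline u\,\nabla u,\\
E(u)=\int|\nabla u|^2-\frac{2}{p_1+2}|u|^{p_1+2}+\frac{2}{p_0+2}|u|^{p_0+2}.
\end{gather*}
A solution \emph{scatters} forward in time if $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\to+\infty$.

Duyckaerts and Phan \cite{DP1} proved, for a general class of nonlinearities with a defocusing leading term, that solutions of small mass scatter. The known obstruction at larger masses comes from the \emph{standing waves}. By this we mean the functions $\vp\in H^1\setminus\{0\}$ such that
$$-\Delta\vp+\omega\vp+g(\vp)=0\quad\text{for some }\omega\in\R.$$
Each of them gives a solution $e^{i\omega t}\vp$ that does not scatter. We let
$$m_c=\inf\{M(\vp):\ \vp\text{ is a standing wave}\}.$$
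It is conjectured that all solutions with $M(u)<m_c$ scatter (see \cite{DP2}). More generally, one expects scattering in the whole part of the mass--energy plane that lies below the standing waves (see \cite{KOPV,KMV} for the cubic--quintic equation).

\subsection{Scattering}
We prove both statements when $p_1$ is close to $4/d$. We write $q_j=p_j(d+2)/2$.

\begin{theorem}\label{T:main}
Let $d\geq1$ and $p_0>4/d$ with $(d-2)p_0<4$. There is $p_*\in(4/d,p_0)$ such that the following holds for $4/d<p_1<p_*$. Let $m>0$ and $e\in\R$, and assume that no standing wave $\vp$ satisfies both $M(\vp)\leq m$ and $E(\vp)\leq e$. Then every solution of \eqref{NLS} with $M(u)\leq m$ and $E(u)\leq e$ scatters in both time directions, and
$$\|u\|_{L^{q_0}(\R\times\R^d)}+\|u\|_{L^{q_1}(\R\times\R^d)}\leq C(m,e).$$
\end{theorem}

The assumption on $(m,e)$ is clearly necessary. Thus Theorem \ref{T:main} determines exactly the bounds on the mass and the energy that force scattering.

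\begin{corollary}\label{C:mass}
If $4/d<p_1<p_*$, every $H^1$ solution of \eqref{NLS} with $M(u)<m_c$ scatters in both time directions.
\end{corollary}

At the mass $m_c$, the standing waves are still the only obstruction.

\begin{theorem}\label{T:threshold}
Assume $4/d<p_1<p_*$. Let $u$ be an $H^1$ solution of \eqref{NLS} with $M(u)=m_c$ that does not scatter forward in time. Then there are a standing wave $\vp$, a vector $\xi\in\R^d$, and sequences $t_n\to+\infty$ and $x_n\in\R^d$ such that $u(t_n,\cdot+x_n)\to e^{i\xi\cdot x}\vp$ in $L^2$.
\end{theorem}

No symmetry or decay is required of the data. On the other hand, the restriction on $p_1$ is essential to our proof, and $p_*$ is not explicit. We do not prove the conjecture for all exponents. In particular, the cubic--quintic equation on $\R^3$ is not covered.

\subsection{Rigidity}
The theorems above rest on a statement about nondispersive solutions.

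\begin{definition}
A solution $u$ has the \emph{compactness property} if every sequence $t_n\geq0$ has a subsequence along which $u(t_n,\cdot+x_n)$ converges in $H^1$, for suitable $x_n\in\R^d$.
\end{definition}

\begin{theorem}\label{T:rigidity}
Assume $4/d<p_1<p_*$. Let $u$ be a nonzero solution of \eqref{NLS} with the compactness property. Then there is a standing wave $\vp$ such that
$$M(\vp)=M(u),\qquad E(\vp)\leq E(u)-\frac{|P(u)|^2}{M(u)}.$$
If $M(u)=m_c$, then $\vp$ can be chosen so that $u(t_n,\cdot+x_n)\to e^{i\xi\cdot x}\vp$ in $H^1$, for some $t_n\geq 0$, $x_n$ and $\xi$.
\end{theorem}

The usual tool for such a result is the virial identity $\frac{d}{dt}\im\int\overline u\,x\cdot\nabla u=2\Phi(u)$, where
$$\Phi(u)=\int|\nabla u|^2-\frac{dp_1}{2(p_1+2)}|u|^{p_1+2}+\frac{dp_0}{2(p_0+2)}|u|^{p_0+2}.$$
It cannot reach $m_c$, whatever the exponents. Indeed, $\Phi$ vanishes at a standing wave $\vp$, while $\Phi'(\vp)$ is never a multiple of $\vp$. Hence $\Phi$ takes negative values at functions lighter than $\vp$.

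We add to the virial a bounded functional $\WWW$. Near the branch of standing waves we write $u$, up to symmetries, as $Q_\lambda+v$, and we take for $\WWW$ a linear form in $\im v$. It is chosen so that its time derivative $2\Psi(u)$ cancels the part of $2\Phi(u)$ that is linear in $v$ and is not accounted for by the mass. The cancellation is exact, and gives
$$\lambda^{-2}(\Phi+\Psi)(u)\geq\big(1+o(1)\big)\big(M(Q_\lambda)-M(u)\big)+c\|v\|_{H^1}^2.$$
So $\Phi+\Psi$ can be nonpositive only next to a standing wave that is no heavier than $u$. Closeness of $p_1$ to $4/d$ is used twice. It gives the coercivity in $v$, and it makes $\WWW$ small enough to be harmless far from the branch.

\subsection{Previous works}
Scattering for small mass was obtained by Tao, Visan and Zhang \cite{TVZ} for two powers, and in \cite{DP1} for general nonlinearities. For the cubic--quintic equation on $\R^3$, Killip, Oh, Pocovnicu and Visan \cite{KOPV} proved scattering in the region of the mass--energy plane where $\Phi$ is positive. A part of its boundary is not attained by standing waves. Killip, Murphy and Visan \cite{KMV} showed that scattering persists in a slightly larger region, which they do not quantify. The result of \cite{KOPV} was extended to other pairs of exponents in \cite{DP2}, using the study of the elliptic problem by Lewin and Rota Nodari \cite{LRN}. As far as we know, scattering up to the mass $m_c$ has not appeared in the literature for any $p_1>4/d$.

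In the limiting case $p_1=4/d$, which we do not treat, no standing wave has minimal mass and the virial identity is sharp: see \cite{Cheng,Murphy,YZL}. The instability of standing waves at which the mass is stationary along the branch was proved by Comech and Pelinovsky \cite{CP}.

Several ideas are borrowed. Lyapunov functionals that are linear in the modulated remainder go back to Grillakis, Shatah and Strauss \cite{GSS}. Adding such a term to the virial is a device used to prove the instability of degenerate solitary waves, for instance by Guo, Ning and Wu \cite{GNW}. Here the corrected functional must have a sign on a whole region of $H^1$, and not only near one solitary wave. Section \ref{S:rigidity} uses an interaction form of the virial identity, as in \cite{DM}. Section \ref{S:scattering} follows the compactness method of Kenig and Merle \cite{KM} (see also \cite{DHR}), extracting one profile at a time as in \cite{Bourgain}.

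\subsection{Outline}
Section \ref{S:prelim} contains the Cauchy theory and known facts on the $L^2$-critical ground state. In Section \ref{S:standing} we construct the standing waves and the function that defines the correction. Section \ref{S:virial}, on the corrected virial functional, is the core of the article. Theorem \ref{T:rigidity} is proved in Section \ref{S:rigidity}, and Theorems \ref{T:main} and \ref{T:threshold} in Section \ref{S:scattering}.

\section{Preliminaries and Cauchy theory}\label{S:prelim}
\subsection{Notations}
We use the real scalar product $\ip fh=\re\int f\overline h$. We set
$$p=\frac4d,\qquad \eps=\frac{dp_1}2-2,\qquad b=\frac{dp_0}2-2,$$
and assume $\eps\leq b/2$. Thus $p_1$ is close to $4/d$ when $\eps$ is small. We let
$$K(f)=\int|\nabla f|^2,\qquad V_j(f)=\frac2{p_j+2}\int|f|^{p_j+2},\qquad V(f)=\frac2{p+2}\int|f|^{p+2}.$$
The mass-preserving dilations are $f^\lambda(x)=\lambda^{d/2}f(\lambda x)$, with generator $\Lambda=\frac d2+x\cdot\nabla$. We have $E(f^\lambda)=\lambda^2E_\lambda(f)$, $\Phi(f^\lambda)=\lambda^2\Phi_\lambda(f)$ and $g(f^\lambda)=\lambda^2(g_\lambda(f))^\lambda$, where
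\begin{gather*}
E_\lambda=K-\lambda^\eps V_1+\lambda^bV_0,\qquad
\Phi_\lambda=K-\Big(1+\frac\eps2\Big)\lambda^\eps V_1+\Big(1+\frac b2\Big)\lambda^bV_0,\\
g_\lambda(z)=\lambda^b|z|^{p_0}z-\lambda^\eps|z|^{p_1}z.
\end{gather*}
A dot denotes the derivative $\lambda\partial_\lambda$.

We use two standard facts on sequences $(f_n)_n$ that are bounded in $H^1$. If $\|f_n\|_{L^{p_1+2}}$ does not tend to $0$, then some translates of a subsequence have a nonzero weak limit \cite{Lions}. If $f_n\rightharpoonup f$, then by the Brezis--Lieb lemma \cite{BL}
\begin{equation}\label{BL}
M(f_n)=M(f)+M(f_n-f)+o(1),\qquad E(f_n)=E(f)+E(f_n-f)+o(1).
\end{equation}

\subsection{Cauchy and stability theory}\label{sub:Cauchy}
In this subsection the constants may depend on $p_1$. Since $p_1<p_0$, there is $\beta>0$ such that
\begin{equation}\label{defH}
H(f):=E(f)+\beta M(f)\geq\|f\|_{H^1}^2.
\end{equation}
Hence \eqref{NLS} is globally well-posed in $H^1$. Its solutions are unique in $L^\infty_{\rm loc}(\R,H^1)$, belong to all Strichartz spaces on compact time intervals, and satisfy the local conservation laws (see \cite{Cazenave}).

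Let $q=2(d+2)/d$, so that $\frac1{q'}=\frac1q+\frac{p_j}{q_j}$. Fix $(a,c)$ with $\frac2a+\frac dc=\frac d2$ and $a<q$ close to $q$. For an interval $I$ we let
$$X(I)=(L^{q_0}\cap L^{q_1})(I\times\R^d),\qquad S^0(I)=L^\infty(I,L^2)\cap L^a(I,L^c),$$
and $\|u\|_{S^1}=\|u\|_{S^0}+\|\nabla u\|_{S^0}$. The Strichartz estimates give
$$\|u\|_{S^0(I)}\lesssim\|u(t_0)\|_{L^2}+\|(i\partial_t+\Delta)u\|_{L^{q'}(I\times\R^d)},\qquad t_0\in I.$$
The exponents $s_j=\frac d2-\frac2{p_j}$ lie in $(0,1)$. By Sobolev's inequality, $S^1$ therefore embeds into $L^{a_1}_tL^{c_1}_x$ for all $(a_1,c_1)$ near $(q_j,q_j)$. The Gagliardo--Nirenberg and H\"older inequalities give, for some $\theta_j\in(0,1)$,
\begin{equation}\label{interp}
\|u\|_{L^{q_j}_{t,x}}\lesssim\|u\|_{S^0}^{1-s_j}\|u\|_{S^1}^{s_j},\qquad
\|u\|_{L^{q_j}_{t,x}}\lesssim\|u\|_{L^\infty_tL^{p_1+2}_x}^{\theta_j}\|u\|_{S^1}^{1-\theta_j}.
\end{equation}

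\begin{lemma}\label{L:Cauchy}
Let $u$ be a solution of \eqref{NLS} with $\sup_{t\in I}\|u(t)\|_{H^1}\leq A$.
\begin{enumerate}
\item[(a)] If $\|u\|_{X(I)}\leq B$, then $\|u\|_{S^1(I)}\leq C(A,B)$. If in addition $I=[0,\infty)$, then $u$ scatters forward in time.
\item[(b)] There is $\eta(A)>0$ such that $\sup_{t\in I}\|u(t)\|_{L^{p_1+2}}\leq\eta(A)$ implies $\|u\|_{X(I)}\leq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
On any compact interval $J\subset I$, the Strichartz and H\"older inequalities give
$$\|u\|_{S^1(J)}\lesssim A+\big(\|u\|_{X(J)}^{p_0}+\|u\|_{X(J)}^{p_1}\big)\|u\|_{S^1(J)}.$$
For (a), divide $I$ into intervals on which the norm in $X$ is small. Then $g(u)$ and $\nabla g(u)$ belong to $L^{q'}(I\times\R^d)$, which gives scattering. For (b), insert the second inequality of \eqref{interp} and argue by continuity in $J$.
\end{proof}

\begin{lemma}\label{L:decoupling}
Let $u_n$ be solutions of \eqref{NLS} with $u_n(0)\rightharpoonup\phi$ in $H^1$. Let $U$ and $W_n$ be the solutions with data $\phi$ and $u_n(0)-\phi$. Let $I\ni0$ be an interval such that $\|U\|_{X(I)}+\sup_n\|W_n\|_{X(I)}<\infty$. Then $u_n-U-W_n\to0$ in $X(I)\cap S^0(I)$.
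\end{lemma}
\begin{proof}
By Lemma \ref{L:Cauchy}, $U$ and $W_n$ are bounded in $S^1(I)$. Since $\partial_tW_n$ is bounded in $L^\infty_tH^{-1}$, the sequence $(W_n)_n$ is relatively compact in $C_{\rm loc}(I,L^2_{\rm loc})$. Any limit is a solution in $L^\infty_tH^1$ with zero data, hence vanishes. So $W_n\to0$ in $L^r_{\rm loc}(I\times\R^d)$ for $r<q_0$. The error $e_n=g(U+W_n)-g(U)-g(W_n)$ satisfies
$$|e_n|\lesssim\sum_{j=0,1}|U||W_n|^{p_j}+|U|^{p_j}|W_n|.$$
Approximate $U$ in $L^q\cap X(I)$ by bounded functions with compact support. As $q'<q_0$ and $q'p_j<q_0$, we obtain $e_n\to0$ in $L^{q'}(I\times\R^d)$.

Let $z_n=u_n-U-W_n$, which vanishes at $t=0$. Let $J\subset I$ be an interval containing $0$ such that $\|z_n\|_{X(J)}\leq1$. Then $u_n$ is bounded in $X(J)$, hence in $S^1(J)$, uniformly in $n$ and $J$. We have
$$|g(u_n)-g(U+W_n)|\lesssim|z_n|\sum_{j=0,1}\big(|u_n|^{p_j}+|U+W_n|^{p_j}\big).$$
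Subdividing $J$ and using the Strichartz estimates, we get $\|z_n\|_{S^0(J)}\lesssim\|e_n\|_{L^{q'}}$. By \eqref{interp}, $\|z_n\|_{X(J)}=o(1)$ uniformly in $J$. By continuity, we can take $J=I$ for large $n$.
\end{proof}

\subsection{The $L^2$-critical ground state}\label{sub:R}
From here to the end of Section \ref{S:virial}, implicit constants depend only on $d$ and $p_0$.

Let $R$ be the positive radial $H^1$ solution of $-\Delta R+R=R^{p+1}$. It is smooth, and it decays with its derivatives like $e^{-\gamma|x|}$ for every $\gamma<1$. The sharp Gagliardo--Nirenberg inequality \cite{W83} reads
\begin{equation}\label{GN}
V(f)\leq\Big(\frac{M(f)}{M(R)}\Big)^{2/d}K(f),\qquad\text{and }V(R)=K(R).
\end{equation}
Let $T_0=i$, $T_k=\partial_{x_k}$ for $1\leq k\leq d$, and $T_{d+1}=\Lambda$. These operators are skew-adjoint. The functions $R,T_0R,\dots,T_{d+1}R$ are pairwise orthogonal. We set
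$$\Sigma=\{w\in L^2:\ \ip w{T_kR}=0\text{ for }0\leq k\leq d+1\}.$$

Let $L_+=-\Delta+1-(p+1)R^p$ and $L_-=-\Delta+1-R^p$, and let
$$\QQQ(v)=\ip{L_+\re v}{\re v}+\ip{L_-\im v}{\im v}.$$
By \cite{W85,Kwong,CGNT}, the operator $L_-$ is nonnegative with kernel $\R R$. The kernel of $L_+$ is spanned by the $\partial_{x_k}R$, we have $L_+\Lambda R=-2R$, and $L_+$ is nonnegative on the orthogonal of $R$. It follows that
\begin{equation}\label{coercive}
\QQQ(v)\geq c\|v\|_{H^1}^2-C\ip vR^2,\qquad v\in\Sigma\cap H^1.
\end{equation}

We next recall the usual modulation, which is a consequence of the implicit function theorem. For a small $\delta_0>0$, fixed from now on, the set $\UUU$ of the functions
\begin{equation}\label{modulation}
f=e^{i\theta}w^\lambda(\cdot-y),\qquad w\in\Sigma,\quad\|w-R\|_{L^2}<\delta_0,
\end{equation}
is open in $L^2$. For $\delta<\delta_0$, its subset $\{\|w-R\|_{L^2}\leq\delta\}$ is closed. The parameters $(e^{i\theta},y,\lambda)$ are unique and depend continuously on $f$. They are of class $C^1$ along any solution of \eqref{NLS} that stays in $\UUU$. On $\UUU$, the matrix $(\ip w{T_kT_lR})_{k,l}$ has a bounded inverse. Moreover $\ip wR\gtrsim1$, so that $K(w)\gtrsim1$ and $V_0(w)\gtrsim1$. For $f\in\UUU$, the letters $w$ and $\lambda$ always refer to \eqref{modulation}.

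Finally, extremizing sequences for \eqref{GN} are compact up to the symmetries \cite{W86,HK}. We use this in the following form.

\begin{lemma}\label{L:stability}
For every $\delta>0$ there is $\kappa_1>0$ with the following property. If $f\in H^1\setminus\{0\}$, $M(f)\leq M(R)+\kappa_1$ and $K(f)-V(f)\leq\kappa_1K(f)$, then $f\in\UUU$ and $\|w-R\|_{H^1}<\delta$.
\end{lemma}

\section{Standing waves}\label{S:standing}
\subsection{Minimizers of the energy}
Let $I(m)=\inf\{E(f):M(f)=m\}$, which is finite by \eqref{defH}. The next lemma, which is classical, reduces our problem to masses at most slightly above $M(R)$.

\begin{lemma}\label{L:min}
\begin{enumerate}
\item[(a)] If $0<M(f)<m$, then $E(f)>\frac{M(f)}mI(m)$.
\item[(b)] If $I(m)<0$, there is a standing wave of mass $m$ and energy $I(m)$.
\item[(c)] Let $\kappa>0$. If $\eps$ is small enough, then $I(m)<0$ for all $m\geq M(R)+\kappa$.
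\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let $\ell^d=m/M(f)$. Then
$$I(m)\leq E(f(\cdot/\ell))=\ell^dE(f)-(\ell^d-\ell^{d-2})K(f)<\ell^dE(f).$$
For (b), let $(f_n)_n$ be a minimizing sequence. It is bounded in $H^1$, and $V_1(f_n)$ does not tend to $0$. After translation and extraction, $f_n\rightharpoonup\vp\neq0$. By \eqref{BL} and (a),
$$I(m)\geq E(\vp)+\Big(1-\frac{M(\vp)}m\Big)I(m).$$
By (a) again, $M(\vp)=m$. So $\vp$ is a minimizer, and therefore a standing wave.

For (c), let $\alpha>1$ be such that $M(\alpha R)=M(R)+\kappa$, and take $\lambda=\eps$. As $\eps\to0$, we have $\lambda^\eps\to1$ and $\lambda^b\to0$, so $E_\lambda(\alpha R)\to(\alpha^2-\alpha^{p+2})K(R)<0$. We conclude by (a).
\end{proof}

\subsection{The branch close to the ground state}
The distance from $g_\lambda$ to the $L^2$-critical nonlinearity is measured by $\eps+\tau$, where
$$\tau=\tau(\lambda)=|1-\lambda^\eps|+\lambda^b.$$
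For $\delta<1$, the set $\{\tau\leq\delta\}$ is a compact subset of $(0,1)$.

Fix $0<\gamma<1<\gamma'$ with $(1-p)\gamma'<\gamma$. Let $Y$ be the space of continuous functions with $\|f\|_Y=\sup e^{\gamma|x|}|f(x)|<\infty$. Let $Y^2=(1-\Delta)^{-1}Y$, with norm $\|(1-\Delta)f\|_Y$. The kernel of $(1-\Delta)^{-1}$ and its gradient are integrable against $e^{\gamma|x|}$, so $\|f\|_Y+\|\nabla f\|_Y\lesssim\|f\|_{Y^2}$. In particular $Y^2\subset H^2$, and each $T_k$ maps $Y^2$ into $L^2$. The functions $R$ and $T_kR$ belong to $Y^2$. The subscript $\mathrm r$ denotes real-valued radial functions.

\begin{lemma}\label{L:branch}
There is $\delta_*>0$ such that, for $\eps\leq\delta_*$, there is a $C^1$ map $\lambda\mapsto(Q_\lambda,\chi_\lambda,\omega_\lambda)\in Y^2_{\rm r}\times Y^2_{\rm r}\times\R$ on $\{\tau<\delta_*\}$ with the following properties. The function $Q_\lambda$ is positive, and
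\begin{gather}
\label{eqQ}
-\Delta Q_\lambda+\omega_\lambda Q_\lambda+g_\lambda(Q_\lambda)=0,\qquad Q_\lambda\in\Sigma,\\
\label{eqchi}
L_\lambda\chi_\lambda+r_\lambda\in\R\Lambda R,\qquad\ip{\chi_\lambda}{Q_\lambda}=0,
\end{gather}
where
\begin{gather*}
L_\lambda=-\Delta+\omega_\lambda+(p_0+1)\lambda^bQ_\lambda^{p_0}-(p_1+1)\lambda^\eps Q_\lambda^{p_1},\\
r_\lambda=b\lambda^bQ_\lambda^{p_0+1}-\eps\lambda^\eps Q_\lambda^{p_1+1}.
\end{gather*}
Furthermore,
\begin{gather}
\label{bounds}
\|Q_\lambda-R\|_{Y^2}+\|\dot Q_\lambda\|_{Y^2}+\|\chi_\lambda\|_{Y^2}+\|\dot\chi_\lambda\|_{Y^2}+|\omega_\lambda-1|+|\dot\omega_\lambda|\lesssim\eps+\tau,\\
\label{tail}
Q_\lambda^{p_j-1}e^{-\gamma|x|}\lesssim e^{-c|x|},\qquad j=0,1.
\end{gather}
\end{lemma}
\begin{proof}
Multiplication by $R^p$ is compact from $Y^2$ to $Y$. So the operators
$$A_1(f,\nu)=\big(L_+f+\nu R,\ip f{\Lambda R}\big),\qquad A_2(f,\nu)=\big(L_+f+\nu\Lambda R,\ip fR\big)$$
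from $Y^2_{\rm r}\times\R$ to $Y_{\rm r}\times\R$ are Fredholm of index $0$. Recall that $L_+$ is injective on radial functions. If $A_1(f,\nu)=0$, then $f=\frac\nu2\Lambda R$, so $\nu=0$. If $A_2(f,\nu)=0$, the scalar product of the first component with $\Lambda R$ gives $\nu=0$. Hence both operators are isomorphisms.

The map $(\lambda,f,\omega)\mapsto\big(-\Delta f+\omega f+g_\lambda(f),\ip f{\Lambda R}\big)$ is of class $C^1$. Its value at $(\lambda,R,1)$ is $O(\eps+\tau)$. Its differential in $(f,\omega)$ is uniformly close to $A_1$ when $\eps+\tau+\|f-R\|_{Y^2}+|\omega-1|$ is small. The contraction principle and the implicit function theorem give a $C^1$ family of zeros $(Q_\lambda,\omega_\lambda)$ at distance $O(\eps+\tau)$ from $(R,1)$. Being real, radial and orthogonal to $\Lambda R$, the function $Q_\lambda$ belongs to $\Sigma$.

Write \eqref{eqQ} as $(-\Delta+W)Q_\lambda=0$. If $r_0$ is large and $\delta_*$ is small, then $Q_\lambda\geq R/2$ for $|x|\leq r_0$, and $0<W\leq\gamma'^2-(d-1)\gamma'/|x|$ for $|x|\geq r_0$. In the latter region $e^{-\gamma'|x|}$ is a subsolution. By the maximum principle, $Q_\lambda\gtrsim e^{-\gamma'|x|}$. Since $Q_\lambda\lesssim1$ and $p_j\geq p$, this gives \eqref{tail}.

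Differentiating \eqref{eqQ}, we find $L_\lambda\dot Q_\lambda+\dot\omega_\lambda Q_\lambda=-r_\lambda$ and $\ip{\dot Q_\lambda}{\Lambda R}=0$. This system is a small perturbation of $A_1$, and $\|r_\lambda\|_Y\lesssim\eps+\tau$. The bounds on $\dot Q_\lambda$ and $\dot\omega_\lambda$ follow. By \eqref{tail}, $\lambda\mapsto Q_\lambda^{p_j}$ is then $C^1$ with values in $L^\infty$, and
$$\|\dot L_\lambda\|_{Y^2\to Y}+\|\dot r_\lambda\|_Y\lesssim\eps+\tau.$$
Finally, \eqref{eqchi} is a linear system that is a small perturbation of $A_2$. Solving and differentiating it, we obtain $\chi_\lambda$ and its bounds.
\end{proof}

The function $(Q_\lambda)^\lambda$ is a standing wave of frequency $\Omega(\lambda)=\lambda^2\omega_\lambda$. We denote its mass and energy by $m(\lambda)=M(Q_\lambda)$ and $e(\lambda)=\lambda^2E_\lambda(Q_\lambda)$. Multiplying \eqref{eqQ} by $\Lambda Q_\lambda$ gives the Pohozaev identity $\Phi_\lambda(Q_\lambda)=0$. The gradients at $Q_\lambda$ are
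\begin{equation}\label{gradients}
E_\lambda'(Q_\lambda)=-2\omega_\lambda Q_\lambda,\qquad\Phi_\lambda'(Q_\lambda)=-2\omega_\lambda Q_\lambda+r_\lambda.
\end{equation}
Since $\lambda\partial_\lambda(\lambda^2E_\lambda(f))=2\lambda^2\Phi_\lambda(f)$ for a fixed $f$, we deduce
\begin{equation}\label{edot}
\dot e=-\Omega\,\dot m.
\end{equation}
Taking $\lambda=\eps$ in \eqref{bounds}, we also see that
\begin{equation}\label{mc_upper}
\limsup_{\eps\to0}m_c\leq M(R).
\end{equation}

\section{The corrected virial functional}\label{S:virial}
In this section we prove:

\begin{proposition}\label{P:virial}
There are $\kappa,\eps_0>0$ such that, for $\eps\leq\eps_0$, there exist a bounded function $\WWW:H^1\to\R$ and a continuous, translation invariant function $\Psi:H^1\to\R$ with the following properties.
\begin{enumerate}
\item[(a)] Every solution of \eqref{NLS} satisfies $\frac d{dt}\WWW(u(t))=2\Psi(u(t))$.
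\item[(b)] If $0<M(f)\leq M(R)+\kappa$ and $\Phi(f)+\Psi(f)\leq0$, there is a standing wave $\vp$ with $M(\vp)=M(f)$ and $E(\vp)\leq E(f)$. If moreover $M(f)=m_c$, then $f$ is itself a standing wave.
\end{enumerate}
\end{proposition}

We use small constants, each chosen in terms of the preceding ones:
$$\min(\delta_0,\delta_*)\gg\delta_1\gg\kappa_1\gg\delta_2\gg\kappa\gg\eps_0,$$
where $\kappa_1$ is such that Lemma \ref{L:stability} holds with $\delta=\delta_1$. Implicit constants do not depend on $\delta_1,\kappa_1,\delta_2,\kappa$ or $\eps$.

\subsection{Definition and time derivative}
Let $\zeta\in C^\infty(\R,[0,1])$ be equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac12,\infty)$. Let $\psi_\lambda=\zeta(\tau/\delta_2)\chi_\lambda$, extended by $0$ to all $\lambda>0$. On $\{\tau\leq\delta_2\}$ we have $|\dot\tau|\lesssim\delta_2$. By \eqref{bounds},
\begin{equation}\label{psi}
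\|\psi_\lambda\|_{Y^2}+\|\dot\psi_\lambda\|_{Y^2}\lesssim(\eps+\tau)\mathbf 1_{\tau\leq\delta_2}\lesssim\delta_2.
\end{equation}
For $f\in\UUU$, we set $h=\delta_0^{-2}\|w-R\|_{L^2}^2$ and
$$\WWW(f)=-2\zeta(h)\im\int w\,\psi_\lambda.$$
We let $\WWW=0$ outside $\UUU$. This function is bounded. Its support is a closed subset of the open set $\UUU_*=\{f\in\UUU:\tau(\lambda)<\delta_*\}$.

For $f\in\UUU_*\cap H^1$ we let
$$\EEE=-\Delta w+\omega_\lambda w+g_\lambda(w),\qquad\|\EEE\|_*=\sup_{\|k\|_{Y^2}\leq1}|\ip\EEE k|.$$
If a solution $u$ stays in $\UUU_*$, its modulated version satisfies
$$\lambda^{-2}\partial_tw=-i\EEE+\sum_{k=0}^{d+1}\beta_kT_kw,$$
with $\beta_0=\omega_\lambda-\lambda^{-2}\theta_t$, $(\beta_1,\dots,\beta_d)=\lambda^{-1}y_t$ and $\beta_{d+1}=-\lambda^{-3}\lambda_t$. Differentiating the relations $\ip w{T_lR}=0$ gives
\begin{equation}\label{beta}
\sum_k\beta_k\ip w{T_kT_lR}=-\ip{i\EEE}{T_lR},\qquad 0\leq l\leq d+1.
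\end{equation}
This system defines the $\beta_k$ as continuous functions on $\UUU_*\cap H^1$, with $|\beta_k|\lesssim\|\EEE\|_*$. By conservation of the mass and since $w\in\Sigma$, we also have $\partial_th=2\delta_0^{-2}\lambda^2\ip{i\EEE}R$. Therefore part (a) of Proposition \ref{P:virial} holds, with $\Psi=0$ outside $\UUU_*$ and, on $\UUU_*$,
\begin{multline}\label{Psi}
\lambda^{-2}\Psi(f)=\zeta(h)\Big[\ip\EEE{\psi_\lambda}-\sum_k\beta_k\im\int(T_kw)\psi_\lambda+\beta_{d+1}\im\int w\,\dot\psi_\lambda\Big]\\
-2\delta_0^{-2}\zeta'(h)\ip{i\EEE}R\,\im\int w\,\psi_\lambda.
\end{multline}
In the sum, $T_k$ is moved onto $\psi_\lambda$ by integration by parts. The function $\Psi$ is continuous on $H^1$ and invariant by translations.

\subsection{Global estimates}
\begin{lemma}\label{L:global}
Let $f\in H^1$ with $M(f)\leq M(R)+\kappa$. Then
\begin{gather}
\label{Phi_global}
\Phi(f)\geq K(f)-V(f)-C\eps K(f)+\tfrac12V_0(f),\\
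\label{Psi_global}
|\Psi(f)|\lesssim\delta_2\big(K(f)+V_0(f)\big).
\end{gather}
If $f\in\UUU$, $\|w-R\|_{H^1}\leq\delta_1$ and $\lambda\leq1$, then
\begin{equation}\label{Phi_tau}
\Phi_\lambda(w)\geq c\tau-C(\kappa+\eps).
\end{equation}
\end{lemma}
\begin{proof}
By convexity, $|z|^{p_1}\leq|z|^p+\frac\eps b|z|^{p_0}$. Hence $V_1\leq(1+C\eps)V+C\eps V_0$. Together with \eqref{GN}, this gives \eqref{Phi_global}, as well as $V_1(f)\lesssim K(f)+V_0(f)$.

On $\UUU_*$ we have $\lambda<1$ and $\|w\|_{L^2}\lesssim1$. H\"older's inequality yields
$$\|\EEE\|_*\lesssim1+\lambda^\eps V_1(w)+\lambda^bV_0(w).$$
As $K(w)\gtrsim1$, it follows that $\lambda^2\|\EEE\|_*\lesssim K(f)+V_0(f)$. By \eqref{psi} and \eqref{Psi}, $|\Psi(f)|\lesssim\delta_2\lambda^2\|\EEE\|_*$. This proves \eqref{Psi_global}.

On bounded subsets of $H^1$ we have $V_1=V+O(\eps)$. Under the assumptions of \eqref{Phi_tau}, we thus get
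$$\Phi_\lambda(w)=\big(K(w)-V(w)\big)+(1-\lambda^\eps)V(w)+\Big(1+\frac b2\Big)\lambda^bV_0(w)+O(\eps).$$
The first term is at least $-C\kappa$ by \eqref{GN}, and $V(w),V_0(w)\gtrsim1$.
\end{proof}

\subsection{Expansion near the branch}
\begin{lemma}\label{L:local}
Let $f\in\UUU$ with $\|w-R\|_{H^1}\leq\delta_1$ and $\tau(\lambda)\leq\delta_1$. Let $v=w-Q_\lambda$ and $\mu=m(\lambda)-M(f)$. Then $\|v\|_{H^1}+|\mu|\lesssim\delta_1$, and for some constants $c_1,C_1>0$,
\begin{align}
\label{exp_E}
E_\lambda(w)&\geq E_\lambda(Q_\lambda)+\omega_\lambda\mu-C_1\mu^2+c_1\|v\|_{H^1}^2,\\
\label{exp_Phi}
\Phi_\lambda(w)&\geq\ip{r_\lambda}v+\omega_\lambda\mu-C_1\mu^2+c_1\|v\|_{H^1}^2,\\
\label{exp_Psi}
\lambda^{-2}\Psi(f)&=-\zeta(\tau/\delta_2)\ip{r_\lambda}v+O\big((\eps+\tau)\|v\|_{H^1}^2\big).
\end{align}
\end{lemma}
\begin{proof}
The first bound follows from \eqref{bounds} and from the identity
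\begin{equation}\label{mu}
-2\ip{Q_\lambda}v=\mu+\|v\|_{L^2}^2.
\end{equation}
Note also that $v\in\Sigma$.

We expand $E_\lambda$ and $\Phi_\lambda$ at $Q_\lambda$ by Taylor's formula. On the segment from $Q_\lambda$ to $w$, the Hessians of both functionals converge to the Hessian of $K-V$ at $R$ as $\delta_1\to0$, uniformly for $\eps,\tau\leq\delta_1$. So in both cases the remainder after the linear term is $\QQQ(v)-\|v\|_{L^2}^2+o(1)\|v\|_{H^1}^2$, where $o(1)\to0$ as $\delta_1\to0$. By \eqref{gradients} and \eqref{mu}, both $E_\lambda(w)-E_\lambda(Q_\lambda)$ and $\Phi_\lambda(w)-\ip{r_\lambda}v$ are of the form
$$\omega_\lambda\mu+\QQQ(v)+o(1)\|v\|_{H^1}^2.$$
By \eqref{mu} and \eqref{bounds}, $|\ip vR|\lesssim|\mu|+\delta_1\|v\|_{L^2}$. Then \eqref{coercive} gives \eqref{exp_E} and \eqref{exp_Phi}.

We turn to \eqref{exp_Psi}. For $j=0,1$, the remainder in the first-order Taylor expansion of $|z|^{p_j}z$ at $z=Q_\lambda$, with increment $v$, is bounded by
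$$C\big(Q_\lambda^{p_j-1}|v|^2+|v|^2+|v|^{p_j+2}\big).$$
When $p_j<1$, this is seen by separating the cases $|v|\leq Q_\lambda/2$ and $|v|>Q_\lambda/2$. By \eqref{tail} and Sobolev's inequality, the integral of this remainder against $k\in Y$ is $O(\|k\|_Y\|v\|_{H^1}^2)$. Using \eqref{eqQ}, we obtain
$$\|\EEE\|_*\lesssim\|v\|_{H^1},\qquad\ip\EEE{\psi_\lambda}=\ip{L_\lambda\psi_\lambda}v+O\big((\eps+\tau)\|v\|_{H^1}^2\big).$$
Since $\ip v{\Lambda R}=0$, equation \eqref{eqchi} gives $\ip{L_\lambda\psi_\lambda}v=-\zeta(\tau/\delta_2)\ip{r_\lambda}v$.

In \eqref{Psi} we have $\zeta(h)=1$ and $\zeta'(h)=0$. In the terms that contain a factor $\beta_k$, we may replace $w$ by $v$. Indeed, $Q_\lambda$, $\psi_\lambda$ and $\dot\psi_\lambda$ are real, and for $k=0$ we use $\ip{Q_\lambda}{\psi_\lambda}=0$. These terms are therefore $O((\eps+\tau)\|v\|_{H^1}^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:virial}]
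It remains to prove (b). Let $f$ be as in (b), and let $M=M(f)$.

\emph{Step 1. The function $f$ is close to the ground state.}
If $K(f)-V(f)>\kappa_1K(f)$, then \eqref{Phi_global} and \eqref{Psi_global} give $\Phi(f)+\Psi(f)>0$, because $\eps,\delta_2\ll\kappa_1$. So Lemma \ref{L:stability} applies: $f\in\UUU$ and $\|w-R\|_{H^1}<\delta_1$.

\emph{Step 2. We have $\tau(\lambda)<\delta_2/4$.}
Assume first $\lambda\geq1$. Then $\Psi(f)=0$ and $V_0(f)\gtrsim\lambda^{2+b}\gtrsim K(f)$. By \eqref{GN} and \eqref{Phi_global},
$$\Phi(f)\geq\tfrac12V_0(f)-C(\kappa+\eps)K(f)>0,$$
which is excluded. So $\lambda<1$. If $\tau>\delta_1$, then $\Psi(f)=0$. Otherwise, \eqref{exp_Psi} gives $|\Psi(f)|\lesssim\lambda^2\delta_1(\eps+\tau)$. In both cases, by \eqref{Phi_tau},
$$0\geq\lambda^{-2}(\Phi+\Psi)(f)\geq(c-C\delta_1)\tau-C(\kappa+\eps).$$
Thus $\tau\lesssim\kappa\ll\delta_2$.

\emph{Step 3. Comparison of the masses.}
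Now $\zeta(\tau/\delta_2)=1$, and the terms $\ip{r_\lambda}v$ in \eqref{exp_Phi} and \eqref{exp_Psi} cancel. We get
\begin{equation}\label{key}
0\geq\lambda^{-2}(\Phi+\Psi)(f)\geq\mu\,(\omega_\lambda-C_1\mu)+\frac{c_1}2\|v\|_{H^1}^2.
\end{equation}
Since $|\mu|\lesssim\delta_1$, this forces $\mu\leq0$, that is, $m(\lambda)\leq M$. If $M=m_c$, then also $m(\lambda)\geq M$ by the definition of $m_c$. In this case $\mu=0$, so $v=0$ and $f$ is a standing wave.

\emph{Step 4. Comparison of the energies.}
Let $\lambda_1<1$ be the smallest number larger than $\lambda$ such that $\tau(\lambda_1)=\delta_2$. We have $m(\lambda_1)>M(R)+\kappa\geq M$. Indeed, otherwise \eqref{Phi_tau} would apply to $(Q_{\lambda_1})^{\lambda_1}$ and would give $\Phi_{\lambda_1}(Q_{\lambda_1})>0$, against the Pohozaev identity. Let $\lambda_+\in[\lambda,\lambda_1)$ be the first point where $m(\lambda_+)=M$. On $[\lambda,\lambda_+]$, consider
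$$F(\sigma)=e(\sigma)-\Omega(\sigma)\big(M-m(\sigma)\big)-C_1\sigma^2\big(M-m(\sigma)\big)^2.$$
By \eqref{exp_E}, $E(f)\geq F(\lambda)$. By \eqref{edot},
$$\dot F=-\sigma^2(M-m)\Big(2\omega_\sigma+\dot\omega_\sigma+2C_1(M-m)-2C_1\dot m\Big).$$
On $[\lambda,\lambda_+]$ we have $M-m\geq0$, and the last factor is positive by \eqref{bounds}. Hence $E(f)\geq F(\lambda_+)=e(\lambda_+)$. The standing wave $\vp=(Q_{\lambda_+})^{\lambda_+}$ has the required properties.
\end{proof}

We now fix $p_*$ so that, for $4/d<p_1<p_*$, the following hold: $\eps\leq\eps_0$, Lemma \ref{L:min}(c) applies with the constant $\kappa$ of Proposition \ref{P:virial}, and $m_c<M(R)+\kappa$. The last condition can be met by \eqref{mc_upper}.

\begin{remark}
At a standing wave $\Phi$ vanishes, and so does $\Psi$, since $\WWW$ is invariant by phase rotations. By Step 4, any standing wave of mass at most $M(R)+\kappa$ has the mass of some $Q_\lambda$ with $\tau(\lambda)\leq\delta_2$. Hence $m_c$ is positive and is attained.
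\end{remark}

\section{Rigidity result}\label{S:rigidity}
\begin{proof}[Proof of Theorem \ref{T:rigidity}]
Let $\xi=P(u)/M(u)$. The Galilean transform $e^{-i\xi\cdot x-i|\xi|^2t}u(t,x+2\xi t)$ is a solution with the compactness property. It has mass $M(u)$, zero momentum, and energy $E(u)-|P(u)|^2/M(u)$. We may therefore assume $P(u)=0$. Let $M=M(u)$.

If $M>M(R)+\kappa$, then $I(M)<0$ and $M\neq m_c$. The minimizer given by Lemma \ref{L:min} is a standing wave with the required properties. From now on we assume $M\leq M(R)+\kappa$.

Let $\rho=|u|^2$, $j=\im(\overline u\,\nabla u)$ and $\Pi=\frac{p_0}{p_0+2}|u|^{p_0+2}-\frac{p_1}{p_1+2}|u|^{p_1+2}$. With summation over repeated indices, the local conservation laws are
$$\partial_t\rho=-2\partial_lj_l,\qquad
\partial_tj_k=-2\partial_l\re(\partial_k\overline u\,\partial_lu)-\partial_k\Pi+\tfrac12\partial_k\Delta\rho.$$
Fix $a\in C_0^\infty(\R^d,\R^d)$ with $a(x)=x$ for $|x|\leq1$. For $N\geq1$, let $a^N(x)=Na(x/N)$ and
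$$Z_N(t)=\iint\rho(t,y)\,a^N(x-y)\cdot j(t,x)\,dx\,dy.$$
Then $\sup_t|Z_N(t)|\lesssim N$. With the derivatives of $a^N$ evaluated at $x-y$, we have
\begin{multline*}
Z_N'=2\iint\partial_la^N_k\Big(\rho(y)\re(\partial_k\overline u\,\partial_lu)(x)-j_l(y)j_k(x)\Big)dx\,dy\\
+\iint\rho(y)\Big(\operatorname{div}a^N\;\Pi(x)-\tfrac12\Delta\operatorname{div}a^N\;\rho(x)\Big)dx\,dy.
\end{multline*}
Since $\Phi(u)=K(u)+\frac d2\int\Pi$ and $P(u)=0$, it follows that
$$\big|Z_N'(t)-2M\Phi(u(t))\big|\lesssim\iint_{|x-y|\geq N}D(t,x)D(t,y)\,dx\,dy,$$
where $D=|u|^2+|\nabla u|^2+|u|^{p_0+2}+|u|^{p_1+2}$. The right-hand side is invariant by translations of $u(t)$. By the compactness property, it tends to $0$ as $N\to\infty$, uniformly for $t\geq0$. We average over $[0,T]$, then let $T\to\infty$, and finally $N\to\infty$. This shows that $\frac1T\int_0^T\Phi(u(t))\,dt\to0$.

Since $\WWW$ is bounded, Proposition \ref{P:virial}(a) gives the same conclusion for $\Psi$. So there are times $t_n\geq0$ with $\limsup_n(\Phi+\Psi)(u(t_n))\leq0$. After extraction, $u(t_n,\cdot+x_n)\to f$ in $H^1$. Then $M(f)=M$, $E(f)=E(u)$ and $(\Phi+\Psi)(f)\leq0$. Both assertions of the theorem now follow from Proposition \ref{P:virial}(b).
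\end{proof}

\section{Scattering}\label{S:scattering}
Both theorems are proved by producing a solution with the compactness property. We use the following criterion.

\begin{lemma}\label{L:compact}
Let $U$ be a solution with $\|U\|_{X([0,\infty))}=\infty$. Assume that, whenever $t_n\geq0$ and $U(t_n,\cdot+x_n)$ has a nonzero weak limit in $H^1$, the convergence is strong. Then $U$ has the compactness property.
\end{lemma}
\begin{proof}
Let $A=\sup_t\|U(t)\|_{H^1}$, let $\eta=\eta(A)$ be given by Lemma \ref{L:Cauchy}, and let
$$\mathcal T=\{t\geq0:\ \|U(t)\|_{L^{p_1+2}}\geq\eta\}.$$
This set is closed. It is unbounded by Lemma \ref{L:Cauchy}(b). If $t_n\in\mathcal T$, some translates of a subsequence of $U(t_n)$ have a nonzero weak limit, and hence converge in $H^1$. By continuity of the flow, it is enough to prove that the gaps of $\mathcal T$ have bounded length.

If they do not, there are $t_n\in\mathcal T$ and $\ell_n\to\infty$ such that $(t_n,t_n+\ell_n)$ does not meet $\mathcal T$. We may assume that $U(t_n,\cdot+x_n)\to\phi$ in $H^1$. By continuity of the flow, the solution $\widetilde U$ with data $\phi$ satisfies $\|\widetilde U(t)\|_{L^{p_1+2}}\leq\eta$ for all $t\geq0$. So $\|\widetilde U\|_{X([0,\infty))}\leq1$. We apply Lemma \ref{L:decoupling} on $[0,\infty)$; here the $W_n$ are bounded in $X$ by Lemma \ref{L:Cauchy}(b). It gives $\|U\|_{X([t_n,\infty))}<\infty$ for large $n$, a contradiction.
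\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\DDD=\{f\in H^1:M(f)\leq m,\ E(f)\leq e\}$, which we may assume to be nonempty. Denote by $u_f$ the solution with data $f$. By Lemma \ref{L:Cauchy}(a), it suffices to bound $\|u_f\|_{X(\R)}$ on $\DDD$.

We first note that $I(m)\geq0$. Otherwise, Lemma \ref{L:min}(a) would give $e\geq I(m)$, and the standing wave of Lemma \ref{L:min}(b) would belong to $\DDD$. By Lemma \ref{L:min}(a) we thus have
\begin{equation}\label{Epos}
E(f)\geq0\ \text{ if }M(f)\leq m,\qquad E(f)>0\ \text{ if }0<M(f)<m.
\end{equation}

We argue by contradiction, assuming that $\|u_f\|_{X(\R)}$ is not bounded on $\DDD$. Let $H$ be as in \eqref{defH}. Let $h_c$ be the supremum of the numbers $h$ such that this norm is bounded on $\DDD\cap\{H\leq h\}$. Then $h_c\leq e+\beta m$.

\begin{claim}\label{Cl:PS}
Let $f_n\in\DDD$ satisfy $\limsup_nH(f_n)\leq h_c$ and $\|u_{f_n}\|_{X(\R)}\to\infty$, the value $\infty$ being allowed. If $f_n\rightharpoonup\phi\neq0$, then $f_n\to\phi$ in $H^1$.
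\end{claim}

Let us assume the claim for the moment. By the definition of $h_c$, there are $f_n\in\DDD$ with $H(f_n)\leq h_c+1/n$ and $\|u_{f_n}\|_{X(\R)}\geq n$. By Lemma \ref{L:Cauchy}(b), after a translation in time, $\|f_n\|_{L^{p_1+2}}$ is bounded from below. After a translation in space and an extraction, $f_n\rightharpoonup\phi\neq0$. By the claim, $f_n\to\phi$ in $H^1$, so that $\phi\in\DDD$ and $H(\phi)\leq h_c$.

By Lemma \ref{L:decoupling} and Lemma \ref{L:Cauchy}(b), the solution $U=u_\phi$ satisfies $\|U\|_{X(\R)}=\infty$. Replacing $U(t)$ by $\overline U(-t)$ if necessary, we have $\|U\|_{X([0,\infty))}=\infty$. The claim applies to any sequence $U(t_n,\cdot+x_n)$, so $U$ has the compactness property by Lemma \ref{L:compact}. Theorem \ref{T:rigidity} then gives a standing wave in $\DDD$, contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Claim \ref{Cl:PS}]
Let $w_n=f_n-\phi$. If the claim fails, then along a subsequence $H(w_n)\geq\|w_n\|_{H^1}^2\geq c>0$. By \eqref{BL}, we have $M(\phi)\leq m$, and $M(w_n)\leq m$ for large $n$. By \eqref{Epos} and \eqref{BL}, $E(\phi)\leq e$ and $H(\phi)\leq h_c-c$. So $\phi\in\DDD$ and $\|u_\phi\|_{X(\R)}<\infty$.

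We next check that $\|u_{w_n}\|_{X(\R)}$ is bounded for large $n$. If $M(\phi)=m$, then $M(w_n)\to0$. The solutions $u_{w_n}$ are bounded in $H^1$, so they tend to $0$ in $L^\infty_tL^{p_1+2}_x$, and Lemma \ref{L:Cauchy}(b) applies. If $M(\phi)<m$, then $E(\phi)>0$ by \eqref{Epos}. For large $n$ we then have $w_n\in\DDD$ and $H(w_n)\leq h_c-H(\phi)/2$, and the bound follows from the definition of $h_c$.

By Lemma \ref{L:decoupling}, $\|u_{f_n}\|_{X(\R)}$ is bounded for large $n$, a contradiction.
\end{proof}

Corollary \ref{C:mass} is the case $m=M(u)<m_c$, $e=E(u)$ of Theorem \ref{T:main}.

\begin{proof}[Proof of Theorem \ref{T:threshold}]
By Lemma \ref{L:Cauchy}(a), $\|u\|_{X([0,\infty))}=\infty$. Let $\AAA$ be the set of all nonzero weak $H^1$ limits of sequences $u(t_n,\cdot+x_n)$ with $t_n\to+\infty$. This set is bounded, and it is nonempty by Lemma \ref{L:Cauchy}(b). By a diagonal argument, any nonzero weak limit of translates of elements of $\AAA$ belongs to $\AAA$.

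Let $\phi\in\AAA$ and $w_n=u(t_n,\cdot+x_n)-\phi$. By \eqref{BL}, $M(w_n)\to m_c-M(\phi)<m_c$. By Theorem \ref{T:main}, the solutions $u_{w_n}$ are bounded in $X(\R)$ for large $n$. Lemma \ref{L:decoupling} then shows that $\|u_\phi\|_{X([0,\infty))}=\infty$. By Theorem \ref{T:main} again, $M(\phi)=m_c$. Hence $u(t_n,\cdot+x_n)\to\phi$ in $L^2$. Applying Lemma \ref{L:decoupling} on compact intervals, we also see that $u_\phi(t)\in\AAA$ for all $t$.

Choose $\phi_n\in\AAA$ with $E(\phi_n)\to\inf_\AAA E$. By the invariance of $\AAA$ and Lemma \ref{L:Cauchy}(b), we can assume that $\phi_n\rightharpoonup\phi\in\AAA$. All elements of $\AAA$ have the same mass, so this convergence holds in $L^2$, hence in $L^{p_0+2}\cap L^{p_1+2}$. Therefore $E(\phi)=\inf_\AAA E$.

Let $U=u_\phi$, and suppose that $U(t_n,\cdot+x_n)\rightharpoonup\widetilde\phi\neq0$. Then $\widetilde\phi\in\AAA$, so the convergence again holds in $L^2\cap L^{p_0+2}$, and $E(\widetilde\phi)\geq E(U)$. It is therefore strong in $H^1$. By Lemma \ref{L:compact}, $U$ has the compactness property. Since $M(U)=m_c$, Theorem \ref{T:rigidity} shows that $\AAA$ contains a function $e^{i\xi\cdot x}\vp$, where $\vp$ is a standing wave. We saw that every element of $\AAA$ is a strong $L^2$ limit of a sequence $u(t_n,\cdot+x_n)$, so the theorem follows.
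\end{proof}

\end{document}
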